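\documentclass[10pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[skip=0.45\baselineskip plus 2pt,indent=0pt]{parskip}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\title{\Large\bf Forcing the Fock space via Bergman densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Bergman density of a weight $w$ on $\C$ is the product of $w$ with the diagonal of the reproducing kernel for the entire functions in $L^2(w)$. We prove that a weight whose Bergman density is a positive constant is Gaussian, up to the squared modulus of a zero-free entire function. No symmetry, smoothness, or growth condition is assumed. The radial case is the conjecture of R\'enyi and Vincze, proved by Miles and Williamson. It follows that a K\"ahler metric on $\C$ that is balanced with respect to Euclidean area is a constant multiple of the Euclidean metric. This settles, in dimension one, the uniqueness problem that Cuccu and Loi solved under rotational symmetry. More generally, every measurable function lying between two positive constants is the Bergman density of exactly one weight, up to the same factor. The proof carries the convexity and variance method of Li and Liu over to an infinite system of points, using Ward's identity and a Liouville theorem.
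\end{abstract}

\section{Introduction}

A Hermitian metric on a very ample line bundle is \emph{balanced} when its Bergman function is constant. On a compact manifold with a volume form fixed in advance, there is exactly one balanced metric up to scale; see Bourguignon, Li, and Yau~\cite{BLY} and Donaldson~\cite{Don09}. On noncompact manifolds the condition goes back to Berezin's quantization~\cite{Berezin}. There the space of sections is infinite-dimensional, and existence and uniqueness are poorly understood even for the plane and the disc. Engli\v s~\cite{Englis} surveys the problem. The uniqueness theorems for these domains that we know of assume rotational symmetry~\cite{MW,CL,GL}.

This paper treats the plane without symmetry. Let $\mu$ be Lebesgue measure on $\C$ divided by $\pi$. A \emph{weight} is a measurable function $w\colon\C\to(0,\infty)$ such that $w$ and $1/w$ are locally bounded. Let $A^2(w)$ be the Hilbert space of entire functions in $L^2(w\mu)$, with reproducing kernel $K_w(z,\zeta)$. Its diagonal is
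\begin{equation}\label{eq:extremal}
  K_w(z)\coloneqq K_w(z,z)=\sup\bigl\{|f(z)|^2\colon f\in A^2(w),\ \norm f_w\le1\bigr\},
\end{equation}
and the \emph{Bergman density} of $w$ is
\[
  \rho_w(z)\coloneqq K_w(z)\,w(z).
\]
Two weights are \emph{gauge equivalent} if their ratio is almost everywhere $|h|^2$ for a zero-free entire function $h$. Gauge equivalent weights have the same density. For the Gaussian weight $e^{-\lambda|z|^2}$ with $\lambda>0$, the space $A^2(w)$ is the \emph{Fock space}, its kernel is $\lambda e^{\lambda z\bar\zeta}$, and $\rho_w=\lambda$.

The converse has its origin in a conjecture of R\'enyi and Vincze, recorded in Hayman's problem list~\cite{HL}. If $f(x)=\sum_n a_nx^n$ is entire with positive coefficients and
\begin{equation}\label{eq:RV}
  \int_0^\infty\frac{a_nx^n}{f(x)}\,dx=1\qquad\text{for every }n\ge0,
\end{equation}
must $f(x)=a_0e^x$? Miles and Williamson~\cite{MW} proved that it must. Condition \eqref{eq:RV} says that the radial weight $1/f(|z|^2)$ has Bergman density $1$. Our first theorem removes the word ``radial''.

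\begin{theorem}\label{thm:fock}
Let $w$ be a weight with $\rho_w=\lambda$ almost everywhere, where $\lambda$ is a constant. Then either $\lambda=0$ and $A^2(w)=\{0\}$, or $w$ is gauge equivalent to $e^{-\lambda|z|^2}$.
\end{theorem}

The first alternative occurs for $w=1$. The function $\rho_w$ is the intensity of the determinantal point process defined by $A^2(w)$; see~\cite{HKPV}. Hence the Ginibre processes are the only processes of this kind with constant positive intensity.

We now state the geometric problem. Let $\Phi$ be a smooth strictly plurisubharmonic function on $\C^n$, and let $K_\Phi$ be the diagonal of the reproducing kernel for the entire functions in $L^2(e^{-\Phi})$. The K\"ahler metric with potential $\Phi$ is \emph{balanced with respect to the Euclidean metric} if $K_\Phi>0$ and
\begin{equation}\label{eq:balanced}
  \partial\db\log K_\Phi=\partial\db\Phi.
\end{equation}
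The uniqueness problem asks whether every such metric is Euclidean up to biholomorphic isometry. Cuccu and Loi~\cite{CL} proved this when $\Phi=g_1(|z_1|^2)+\dots+g_n(|z_n|^2)$ and all monomials are square integrable, by reduction to the Miles--Williamson theorem. To our knowledge, the problem has remained open without these assumptions, even for $n=1$. Corollary~\ref{cor:balanced} solves it for $n=1$. For general $n$ it covers all potentials $\varphi_1(z_1)+\dots+\varphi_n(z_n)$, with no rotational symmetry and no assumption on monomials.

A neighboring notion, also due to Donaldson~\cite{Don01}, integrates against the volume form of the unknown metric. That is a different equation, and we make no claim about it. We also do not treat the disc, or potentials on $\C^n$ that do not split.

Theorem~\ref{thm:fock} is a special case of an existence and uniqueness theorem, which extends the compact theory to the plane for every area form comparable to the Euclidean one.

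\begin{theorem}\label{thm:main}
Let $\rho\colon\C\to[a,b]$ be measurable, where $0<a\le b<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item Any two weights with Bergman density $\rho$ are gauge equivalent.
  \item There is a weight with Bergman density $\rho$.
\end{enumerate}
\end{theorem}

\noindent\emph{Remark.}
Some hypothesis is needed in (ii), since $\int\rho_w\,d\mu=\dim A^2(w)$ is an integer or infinite. Part (i) is special to one variable. On $\C^2$, the potentials $|z_1|^2+|z_2|^2$ and $|z_1|^2+|z_2+z_1^2|^2$ give the same constant density, but their difference is not pluriharmonic.

Our method comes from the proof by Li and Liu~\cite{LiLiu} that a graphon with positive constant edge-rooted densities is constant. They view a rooted density as a marginal of a Gibbs measure. Two opposite convexity inequalities turn equality of marginals into an additive identity, and a variance computation solves that identity up to a gauge. The first step also underlies uniqueness in the inverse problem of statistical mechanics~\cite{CCL}.

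To see the connection, replace $A^2(w)$ by the polynomials of degree less than $N$. Then $\rho_w$ is the density rooted at one point of the Gibbs measure proportional to
\[
  \prod_{i<j}|z_i-z_j|^2\prod_{i=1}^Nw(z_i).
\]
If $w$ and $we^{-u}$ have the same rooted density, the two relative entropies sum to zero, so $\sum_iu(z_i)$ is almost surely constant. Its variance is
\begin{equation}\label{eq:variance}
  \frac12\iint J_w(z,\zeta)\bigl(u(z)-u(\zeta)\bigr)^2\,d\mu(z)\,d\mu(\zeta),
  \qquad\text{where}\qquad
  J_w(z,\zeta)\coloneqq|K_w(z,\zeta)|^2w(z)w(\zeta).
\end{equation}
Hence $u$ is constant.

For $A^2(w)$ there are infinitely many points, so the entropies and the variance may be infinite. The conclusion must also allow every harmonic $u$. We therefore use local versions of both steps. Ward's identity first provides a gauge in which $u$ is Lipschitz. Two opposite applications of \eqref{eq:extremal} then give a linear equation $Lu=0$, where the quadratic form of $-L$ is an average of the variances \eqref{eq:variance}. Finally, a Liouville theorem shows that $u$ is affine. Interpolating between two solutions to reach a linear Liouville problem is also the strategy of He's rigidity theorem for infinite disk patterns~\cite{He}.

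Section~\ref{sec:tools} contains the reductions. Section~\ref{sec:rigidity} proves the Liouville theorem and all the uniqueness results. Section~\ref{sec:existence} proves existence.

Integrals, convolutions, and distributions are taken with respect to $\mu$. We write $\Delta\coloneqq\partial\db$, so that $\Delta|z|^2=1$ and $\Delta\log|z|^2=\db(1/z)=\delta_0$. The disc with center $z$ and radius $r$ is $D(z,r)$, and $D_r\coloneqq D(0,r)$. The letter $M$ denotes a positive constant that may change from line to line.

\section{Ward and variance reductions}\label{sec:tools}

In this section we turn equality of two Bergman densities into a linear equation for a Lipschitz function. Throughout, $\rho\colon\C\to[a,b]$ is fixed as in Theorem~\ref{thm:main}, and constants depend only on $a$ and $b$ unless we say otherwise.

\subsection{Ward's identity}

The following identity is Ward's equation from random normal matrix theory, in the form used by Ameur, Kang, and Makarov~\cite{AKM}. We prove it directly for an arbitrary weight. Its value here is that an upper bound on the density alone controls the error term.

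\begin{lemma}\label{lem:ward}
Let $\mathcal H$ be either $A^2(w)$ for a weight $w$, or the space of polynomials of degree less than $N$ in $L^2(w\mu)$, where $w\ge0$ is bounded, compactly supported, and not almost everywhere zero. Let $K$ be the reproducing kernel of $\mathcal H$. Suppose that $K(z)\coloneqq K(z,z)>0$ for all $z$ and that $Kw\le b$. Then there is a measurable function $C$ such that
\[
  \Delta\log K=Kw-\db C
  \qquad\text{and}\qquad
  |C|\le2\sqrt b.
\]
\end{lemma}

\begin{proof}
If $0\le f\le b$ and $\int f\le1$, then
\begin{equation}\label{eq:bathtub}
  \int\frac{f(\zeta)}{|z-\zeta|}\,d\mu(\zeta)\le2\sqrt b,
\end{equation}
because the extremal $f$ is $b$ times the indicator of $D(z,b^{-1/2})$. Put
\[
  B(z,\zeta)\coloneqq\frac{|K(\zeta,z)|^2w(\zeta)}{K(z)},
  \qquad
  C(z)\coloneqq\int\frac{B(z,\zeta)}{z-\zeta}\,d\mu(\zeta).
\]
The function $B(z,\cdot)$ is a probability density, and $B(z,\zeta)\le K(\zeta)w(\zeta)\le b$. Thus $|C|\le2\sqrt b$.

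The map $z\mapsto K(\cdot,z)$ is antiholomorphic with values in $\mathcal H$. Hence
\[
  G_z\coloneqq\db_z\bigl(K(\cdot,z)/K(z)\bigr)
\]
belongs to $\mathcal H$ and depends continuously on $z$. Differentiation gives
\[
  G_z(z)=0,\qquad G_z'(z)=\Delta\log K(z),\qquad
  \db_zB(z,\zeta)=G_z(\zeta)K(z,\zeta)w(\zeta).
\]
The function $G_z(\zeta)/(\zeta-z)$ again lies in $\mathcal H$, so the reproducing property yields
\begin{equation}\label{eq:divide}
  \int\frac{\db_zB(z,\zeta)}{z-\zeta}\,d\mu(\zeta)=-\Delta\log K(z).
\end{equation}
For $g\in C_c^\infty(\C)$ and fixed $\zeta$, integration by parts gives
\[
  \int\frac{B(z,\zeta)}{z-\zeta}\,\db g(z)\,d\mu(z)
  =-K(\zeta)w(\zeta)g(\zeta)-\int\frac{\db_zB(z,\zeta)}{z-\zeta}\,g(z)\,d\mu(z).
\]
Integrate in $\zeta$ and use \eqref{eq:divide}. Fubini's theorem applies by \eqref{eq:bathtub}, since $|\db_zB(z,\cdot)|$ is at most $\norm{G_z}K(z)^{1/2}$ times a function bounded by $b$ with integral at most $1$. The result is $\int C\,\db g=\int(\Delta\log K-Kw)g$, as required.
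\end{proof}

Call a continuous real function $\varphi$ \emph{adapted} if $\Delta\varphi=\rho-\db C$ for some measurable $C$ with $|C|\le2\sqrt b$. The adapted functions form a convex set that is invariant under adding harmonic functions.

Suppose that $\rho_w=\rho$ almost everywhere. Then the continuous function $K_w$ is locally bounded away from zero. By Lemma~\ref{lem:ward}, $\varphi\coloneqq\log K_w$ is adapted. After changing $w$ on a null set, we have $w=\rho e^{-\varphi}$ and $\rho_w=\rho$ everywhere.

Fix a smooth, radial, compactly supported probability density $\eta$, dilated so that $\int|\db\eta|\le a/(4\sqrt b)$.

\begin{lemma}\label{lem:adapted}
\begin{enumerate}[label=\textup{(\roman*)}]
  \item The difference of two adapted functions is the sum of a harmonic function and a Lipschitz function.
  \item Let $\varphi$ be continuous with $\Delta\varphi=\sigma-\db C$, where $0\le\sigma\le b$ and $|C|\le2\sqrt b$. Then
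  \[
    |\varphi*\eta-\varphi|\le M
    \qquad\text{and}\qquad
    |\Delta(\varphi*\eta)-\sigma*\eta|\le a/2.
  \]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the difference $u$ satisfies $\db(\partial u-C)=0$ for some bounded $C$. Thus $\partial u-C=H'$ with $H$ entire. The real function $u-2\re H$ has $\partial$-derivative $C$, so it is Lipschitz.

For (ii), the second estimate follows from $\Delta(\varphi*\eta)=\sigma*\eta-C*\db\eta$. For the first, put $\Gamma\coloneqq\eta*\log|\cdot|^2-\log|\cdot|^2$. The mean value property shows that $\Gamma$ has compact support. Also $\Gamma$ and $\db\Gamma$ are integrable, and $\Delta\Gamma=\eta-\delta_0$. Therefore $\varphi*\eta-\varphi=\Gamma*\sigma-(\db\Gamma)*C$ is bounded.
\end{proof}

\subsection{Kernel estimates}

We use H\"ormander's theorem~\cite[Lemma~4.4.1]{Hormander} in the following form. If $\psi$ is smooth with $\Delta\psi>0$ and $F\in L^2(e^{-\psi}\mu)$, then $\db v=F$ has a solution with
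\begin{equation}\label{eq:hormander}
  \int|v|^2e^{-\psi}\le2\int\frac{|F|^2}{\Delta\psi}\,e^{-\psi},
\end{equation}
provided that the right side is finite.

The next estimates are of the type proved by Christ~\cite{Christ} and Delin~\cite{Delin}. We give a proof because our weights are only measurable. Recall $J_w$ from \eqref{eq:variance}.

\begin{proposition}\label{prop:kernel}
There are constants $M,\varepsilon,r_0>0$ such that, for every adapted $\varphi$, the weight $w\coloneqq\rho e^{-\varphi}$ satisfies the following for all $z,\zeta\in\C$.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item $1/M\le\rho_w(z)\le M$.
  \item $J_w(z,\zeta)\ge1/M$ if $|z-\zeta|\le r_0$.
  \item $J_w(z,\zeta)\le Me^{-\varepsilon|z-\zeta|}$.
  \item $\int J_w(z,\zeta)(\zeta-z)^j\,d\mu(\zeta)=0$ for every integer $j\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $K\coloneqq K_w$ and $\tilde\varphi\coloneqq\varphi*\eta$, and fix $z$. By Lemma~\ref{lem:adapted}, $|\tilde\varphi-\varphi|\le M$ and $a/2\le\Delta\tilde\varphi\le2b$. Subtracting from $\tilde\varphi$ the logarithmic potential of $\mathbf 1_{D(z,3)}\Delta\tilde\varphi$ leaves a function harmonic on $D(z,3)$. Hence there is a holomorphic $H$ on this disc with
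\begin{equation}\label{eq:local}
  H(z)=0\qquad\text{and}\qquad|\varphi-\varphi(z)-2\re H|\le M.
\end{equation}
For $f$ holomorphic on $D(z,1)$, the submean inequality for $|fe^{-H}|^2$ gives
\begin{equation}\label{eq:submean}
  |f(z)|^2w(z)\le M\int_{D(z,1)}|f|^2w.
\end{equation}
Moreover, if $g$ is smooth and real with $|\Delta g|\le a/4$, then \eqref{eq:hormander} with $\psi=\tilde\varphi+g$ solves $\db v=F$ with
\begin{equation}\label{eq:dbar}
  \int|v|^2e^{-g}w\le M\int|F|^2e^{-g}w.
\end{equation}

The upper bound in (i) follows from \eqref{eq:submean}. For the lower bound, take a cutoff $\chi\in C_c^\infty(D(z,2))$ that equals $1$ on $D(z,1)$ and satisfies $|\chi|,|\nabla\chi|\le2$. Apply \eqref{eq:dbar} with
\[
  F=\frac{e^H\db\chi}{\zeta-z}
  \qquad\text{and}\qquad
  g=-\log\bigl(4/a+|\zeta-z|^2\bigr).
\]
Then $f\coloneqq\chi e^H-(\zeta-z)v$ is entire, $f(z)=1$, and $\norm f_w^2\le Me^{-\varphi(z)}$ by \eqref{eq:local}. Now \eqref{eq:extremal} gives $\rho_w(z)\ge1/M$.

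For (ii), consider $q(\zeta)\coloneqq K(\zeta,z)e^{-H(\zeta)-\varphi(z)}$ on $D(z,2)$. By (i), \eqref{eq:local}, and $|K(\zeta,z)|^2\le K(\zeta)K(z)$, we have $|q|\le M$ and $q(z)\ge1/M$. Cauchy's estimate keeps $|q|$ bounded below on a disc of fixed radius around $z$. Since $J_w(z,\zeta)$ is comparable to $|q(\zeta)|^2$, this proves (ii).

For (iii), let $k\coloneqq K(\cdot,z)/K(z)^{1/2}$. This is a unit vector, and $\ip fk=f(z)/K(z)^{1/2}$ for $f\in A^2(w)$. Let $g\ge0$ be smooth and bounded, vanish on $D(z,1)$, and satisfy $|\nabla g|,|\Delta g|\le\varepsilon\le a/4$. Put
\[
  I\coloneqq\int|k|^2e^gw\ge1.
\]
By \eqref{eq:dbar}, there is a solution of $\db v=ke^g\db g$ with $\int|v|^2e^{-g}w\le M\varepsilon^2I$. Since $g$ is bounded, $k(e^g-1)-v$ belongs to $A^2(w)$. Pairing it with $k$ gives
\[
  I-1=\ip vk-v(z)/K(z)^{1/2}.
\]
The first term has modulus at most $M\varepsilon I$ by the Cauchy--Schwarz inequality. The function $v$ is holomorphic on $D(z,1)$, so \eqref{eq:submean} and (i) bound the second by $M\varepsilon I^{1/2}$. Thus $I\le2$ once $\varepsilon$ is a sufficiently small constant. Choose a sequence of such $g$ converging pointwise to a function that is at least $\varepsilon(|\zeta-z|-3)$. Fatou's lemma gives
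\[
  \int|k(\zeta)|^2e^{\varepsilon|\zeta-z|}w(\zeta)\,d\mu(\zeta)\le M.
\]
Apply \eqref{eq:submean} at $\zeta$ and use $J_w(z,\zeta)=\rho_w(z)|k(\zeta)|^2w(\zeta)$ to obtain (iii).

Finally, (iii) shows that $(\zeta-z)^jk(\zeta)$ belongs to $A^2(w)$. It vanishes at $z$, so it is orthogonal to $k$. This is (iv).
\end{proof}

\subsection{Interpolation and variance}

We now compare two weights. The inequality below, used in both directions, takes the place of the two entropy inequalities.

\begin{proposition}\label{prop:linear}
Let $\varphi_0$ and $\varphi_1$ be adapted, and suppose that $u\coloneqq\varphi_1-\varphi_0$ is Lipschitz. Put $w_t\coloneqq\rho e^{-\varphi_0-tu}$ and $c\coloneqq\int_0^1J_{w_t}\,dt$. Then, for every $z$,
\begin{equation}\label{eq:linear}
  \rho_{w_1}(z)-\rho_{w_0}(z)=\int c(z,\zeta)\bigl(u(\zeta)-u(z)\bigr)\,d\mu(\zeta).
\end{equation}
\end{proposition}

\begin{proof}
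Abbreviate $K_{w_t}$, $\rho_{w_t}$, and $J_{w_t}$ by $K_t$, $\rho_t$, and $J_t$. Each $\varphi_0+tu$ with $0\le t\le1$ is adapted, so Proposition~\ref{prop:kernel} applies uniformly in $t$. Constants in this proof may also depend on the Lipschitz constant of $u$.

Fix $z$, and let $|t-s|$ be small. By Proposition~\ref{prop:kernel}(iii), $K_s(\cdot,z)$ belongs to $A^2(w_t)$. Using it as a competitor in \eqref{eq:extremal} for $w_t$, we get
\[
  \frac{\rho_t(z)}{\rho_s(z)}
  \ge\left(\int\frac{J_s(z,\zeta)}{\rho_s(z)}\,
  e^{-(t-s)(u(\zeta)-u(z))}\,d\mu(\zeta)\right)^{-1}.
\]
Here $J_s(z,\cdot)/\rho_s(z)$ is a probability density. The inequalities $1/x\ge2-x$ and $|e^{-y}-1+y|\le y^2e^{|y|}$ therefore give
\begin{equation}\label{eq:tangent}
  \rho_t(z)-\rho_s(z)\ge(t-s)\,m(s)-M(t-s)^2,
  \qquad
  m(s)\coloneqq\int J_s(z,\zeta)\bigl(u(\zeta)-u(z)\bigr)\,d\mu(\zeta).
\end{equation}
The function $m$ is bounded. Exchanging $s$ and $t$ shows that $t\mapsto\rho_t(z)$ is Lipschitz. At an interior point $s$ of differentiability, \eqref{eq:tangent} for $t>s$ and for $t<s$ shows that its derivative is $m(s)$.

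It remains to check measurability in $t$. We have just seen that $K_t(z)$ is continuous in $t$. The kernels $K_t(z,\zeta)$ are locally uniformly bounded, and a kernel holomorphic in $(z,\bar\zeta)$ is determined by its diagonal. By Montel's theorem, $K_t(z,\zeta)$ is continuous in $t$. Integrating $m$ over $[0,1]$ now proves \eqref{eq:linear}.
\end{proof}

\section{Rigidity and balanced metrics}\label{sec:rigidity}

We next solve the linear equation. The variance form need not be translation invariant. However, its operator annihilates harmonic polynomials, and this forces it to act like the Laplacian at large scales. The proof uses the compactness method of Avellaneda and Lin~\cite{AL}, with a choice of scales as in Serra~\cite{Serra}.

\begin{proposition}\label{prop:liouville}
Let $c\ge0$ be a symmetric measurable kernel on $\C\times\C$ that satisfies \textup{(ii)}, \textup{(iii)}, and \textup{(iv)} of Proposition~\ref{prop:kernel} in place of $J_w$. Put
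\[
  Lf(z)\coloneqq\int c(z,\zeta)\bigl(f(\zeta)-f(z)\bigr)\,d\mu(\zeta).
\]
Then every real Lipschitz function $u$ with $Lu=0$ is affine.
\end{proposition}

\begin{proof}
Suppose that $u$ is not affine. Let $E(r)$ be the distance from $u$ to the real affine functions in $L^2(D_r,r^{-2}\mu)$. Then $E(r)\le Mr$, and $E(r)>0$ for large $r$. Hence $\sup_{r\ge n}r^{-3/2}E(r)$ is positive and finite. Choose $r_n\ge n$ at which at least half of this supremum is attained. Then
\begin{equation}\label{eq:scales}
  E(Rr_n)\le2R^{3/2}E(r_n)\qquad\text{for all }R\ge1.
\end{equation}
Let $\ell_n$ be the best affine approximation to $u$ on $D_{r_n}$, and put
\[
  v_n(z)\coloneqq\frac{(u-\ell_n)(r_nz)}{E(r_n)}.
\]
In $L^2(D_1,\mu)$, the function $v_n$ has norm $1$ and is orthogonal to all affine functions. By \eqref{eq:scales}, its best affine approximations on $D_{2^j}$ and $D_{2^{j+1}}$ differ by at most $M2^{j/2}R$ on $D_R$ whenever $R\ge2^j$. Summing over $j$ gives
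\begin{equation}\label{eq:growth}
  R^{-2}\int_{D_R}v_n^2\le MR^3\qquad\text{for all }R\ge1,
\end{equation}
with $M$ independent of $n$.

Let $L_n$ be the operator with kernel $c_n(z,\zeta)\coloneqq r_n^4c(r_nz,r_n\zeta)$. By (iv), $L$ annihilates affine functions, so $L_nv_n=0$. If $S$ is compact and $n$ is large, then (iii) and a change of variables give
\begin{equation}\label{eq:tail}
  \int_{\{\zeta\colon[z,\zeta]\cap S\ne\emptyset\}}c_n(z,\zeta)|z-\zeta|^j\,d\mu(\zeta)
  \le M_S\,r_n^{2-j}e^{-|z|}\qquad\text{for }j=2,3,
\end{equation}
where $[z,\zeta]$ is the line segment.

We first extract a limit. Let $\chi\in C_c^\infty(\C)$ be real, and put $f_n\coloneqq\chi v_n$. Multiply $L_nv_n=0$ by $\chi^2v_n$, integrate, and use symmetry. This gives
\[
  \iint c_n(z,\zeta)\bigl(f_n(z)-f_n(\zeta)\bigr)^2
  =\iint c_n(z,\zeta)\,v_n(z)v_n(\zeta)\bigl(\chi(z)-\chi(\zeta)\bigr)^2.
\]
By symmetry, \eqref{eq:tail}, and \eqref{eq:growth}, the right side is at most $M_\chi\int v_n^2e^{-|z|}$, which is bounded in $n$. By (ii) and Plancherel's theorem, the left side is at least
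\[
  \frac{r_n^4}{M}\int_{|h|\le r_0/r_n}\norm{f_n(\cdot+h)-f_n}_2^2\,d\mu(h)
  \ge\frac1M\int\min\{|\xi|^2,r_n^2\}\,|\widehat f_n(\xi)|^2\,d\xi.
\]
The $f_n$ are bounded in $L^2$ and have a common compact support. Since $r_n\to\infty$, the last bound makes their Fourier tails uniformly small, so they are precompact in $L^2$. After passing to a subsequence, $v_n\to v$ in $L^2_{\rm loc}$. The limit satisfies \eqref{eq:growth}, has norm $1$ on $D_1$, and is orthogonal there to the affine functions.

We now identify the limiting equation. Put
\[
  V(z)\coloneqq\int c(z,\zeta)|\zeta-z|^2\,d\mu(\zeta).
\]
By (ii) and (iii), $1/M\le V\le M$. Passing to a further subsequence, assume that $V(r_n\,\cdot)$ converges weak-$*$ in $L^\infty$ to $V_\infty\ge1/M$. For real $g\in C_c^\infty(\C)$, the second-order Taylor polynomial of $g(z+\delta)-g(z)$ is
\[
  2\re\bigl(\partial g(z)\,\delta\bigr)+\re\bigl(\partial^2g(z)\,\delta^2\bigr)+\Delta g(z)\,|\delta|^2.
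\]
The first two terms integrate to zero by (iv). The remainder is controlled by \eqref{eq:tail}, and so
\[
  \bigl|L_ng(z)-V(r_nz)\Delta g(z)\bigr|\le M_g\,r_n^{-1}e^{-|z|}.
\]
Symmetry gives $\int L_ng=0$ and $\int v_nL_ng=0$. Letting $n\to\infty$ and using \eqref{eq:growth}, we obtain
\[
  \int V_\infty\,\Delta g=0
  \qquad\text{and}\qquad
  \int V_\infty\,v\,\Delta g=0.
\]
The first identity says that the bounded function $V_\infty$ is harmonic, so it is a positive constant. The second then says that $v$ is harmonic. By \eqref{eq:growth}, $v$ is affine. It is therefore orthogonal to itself on $D_1$, although its norm there is $1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Let $w_0$ and $w_1$ have density $\rho$. As explained after Lemma~\ref{lem:ward}, we may write $w_i=\rho e^{-\varphi_i}$ with $\varphi_i$ adapted. By Lemma~\ref{lem:adapted}(i), after replacing $w_1$ by a gauge equivalent weight, the function $u\coloneqq\varphi_1-\varphi_0$ is Lipschitz. Proposition~\ref{prop:linear} gives $Lu=0$ for the kernel $c=\int_0^1J_{w_t}\,dt$. This kernel is symmetric and inherits (ii), (iii), and (iv) from Proposition~\ref{prop:kernel}. Hence $u$ is affine by Proposition~\ref{prop:liouville}. In particular $u$ is harmonic, so $w_1=e^{-u}w_0$ is gauge equivalent to $w_0$.
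\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fock}]
If $\lambda=0$, then $K_w=0$ and $A^2(w)=\{0\}$. If $\lambda>0$, then $w$ and $e^{-\lambda|z|^2}$ both have density $\lambda$, and Theorem~\ref{thm:main}(i) applies.
\end{proof}

\noindent\emph{Remark.}
This gives a new proof of the Miles--Williamson theorem. Under \eqref{eq:RV}, the functions $a_n^{1/2}z^n$ form an orthonormal basis for the weight $w=1/f(|z|^2)$, so $\rho_w=1$. Then $\log f(|z|^2)-|z|^2$ is harmonic and radial, and hence constant.

We turn to balanced metrics. Equation \eqref{eq:balanced} says only that the logarithm of the density is pluriharmonic, so one more step is needed. We use the Ohsawa--Takegoshi theorem~\cite{OT} for a disc: if $\psi$ is smooth and subharmonic on $D(z,2)$, there is a holomorphic $f$ on this disc with
\begin{equation}\label{eq:OT}
  f(z)=1\qquad\text{and}\qquad\int_{D(z,2)}|f|^2e^{-\psi}\le Me^{-\psi(z)},
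\end{equation}
where $M$ is an absolute constant.

\begin{corollary}\label{cor:balanced}
A K\"ahler metric on $\C$ that is balanced with respect to the Euclidean metric is a constant multiple of the Euclidean metric. More generally, if $\Phi=\varphi_1(z_1)+\dots+\varphi_n(z_n)$ is the potential of a balanced metric on $\C^n$, then each $\Delta\varphi_j$ is constant.
\end{corollary}

\begin{proof}
For a split potential, $K_\Phi$ is the product of the one-variable kernels, so each $\varphi_j$ satisfies \eqref{eq:balanced}. It suffices to treat a single potential $\varphi$ on $\C$. Put $w\coloneqq e^{-\varphi}$. By \eqref{eq:balanced}, $\rho_w=|h|^2$ for a zero-free entire function $h$. We show that $h$ is constant.

Since $\int|h|^2=\infty$, the space $A^2(w)$ is infinite-dimensional. It therefore contains a unit vector $f_0$ that vanishes to order at least $4$ at the origin. From $\log K_w\ge\log|f_0|^2$ and Jensen's formula, we get
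\[
  \int\Delta\varphi=\int\Delta\log K_w\ge4.
\]
Choose $\sigma\in C_c^\infty(\C)$ with $0\le\sigma\le\Delta\varphi$ and $\int\sigma=3$, and put $\psi\coloneqq\varphi-\sigma*\log|\cdot|^2$. Then $\psi$ is smooth and subharmonic, and
\[
  \varphi(\zeta)=\psi(\zeta)+3\log(1+|\zeta|^2)+O(1).
\]
Fix $z$, take $f$ from \eqref{eq:OT}, and let $\chi$ be the cutoff used in Proposition~\ref{prop:kernel}. Solve $\db v=f\,\db\chi/(\zeta-z)$ by \eqref{eq:hormander}, with the function $\psi+2\log(1+|\zeta-z|^2)$ in place of $\psi$. Then $F\coloneqq\chi f-(\zeta-z)v$ is entire, $F(z)=1$, and
\[
  \int\frac{|F(\zeta)|^2e^{-\psi(\zeta)}}{(1+|\zeta-z|^2)^3}\,d\mu(\zeta)\le Me^{-\psi(z)}.
\]
Using $1+|\zeta-z|^2\le2(1+|z|^2)(1+|\zeta|^2)$, we obtain $\norm F_w^2\le M(1+|z|^2)^6w(z)$, with $M$ independent of $z$. By \eqref{eq:extremal},
\[
  |h(z)|^2\ge M^{-1}(1+|z|^2)^{-6}.
\]
Thus $1/h$ is a polynomial without zeros, and $h$ is constant. Theorem~\ref{thm:fock} now shows that $\varphi-|h|^2|z|^2$ is harmonic.
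\end{proof}

\section{Weights with prescribed density}\label{sec:existence}

We construct the weight as a limit of solutions for spaces of polynomials. Ward's identity supplies compactness. The main point is that the limiting kernel belongs to the whole space $A^2(w)$ and not to a proper subspace.

Choose $r_N\to\infty$ so that $\rho_N\coloneqq\rho\,\mathbf 1_{D_{r_N}}$ has integral $N$. The following lemma is a case of the compact existence theorem~\cite{BLY,Don09}, whose short proof we include.

\begin{lemma}\label{lem:finite}
There is a positive definite $N\times N$ matrix $A$ such that, with $\mathbf v(z)\coloneqq(1,z,\dots,z^{N-1})^{\mathsf T}$, the function $K_N\coloneqq\mathbf v^*A\mathbf v$ is the diagonal of the reproducing kernel for the polynomials of degree less than $N$ in $L^2(w_N\mu)$, where $w_N\coloneqq\rho_N/K_N$.
\end{lemma}

\begin{proof}
We minimize $\int\rho_N\log(\mathbf v^*A\mathbf v)$ over positive definite matrices of determinant $1$. If $\Lambda$ is the largest eigenvalue of $A$, then $\mathbf v^*A\mathbf v\ge\Lambda|p|^2$ for a polynomial $p$ whose coefficient vector has norm $1$. Factoring $p$ shows that $\int\rho_N\log|p|^2$ is bounded below uniformly over such polynomials. The functional is therefore at least $N\log\Lambda-M_N$, and a minimizer exists.

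At a minimizer, the Gram matrix $G\coloneqq\int\mathbf v\mathbf v^*w_N$ is a scalar multiple of $A^{-1}$. The scalar is $1$, because $\operatorname{tr}(AG)=\int\rho_N=N$. The diagonal of the reproducing kernel is then $\mathbf v^*G^{-1}\mathbf v=K_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Put $\varphi_N\coloneqq\log K_N$. This function is smooth and subharmonic. Lemma~\ref{lem:ward} gives $\Delta\varphi_N=\rho_N-\db C_N$ with $|C_N|\le2\sqrt b$.

Fix a solution $U$ of $\Delta U=\rho$ on $\C$. It is continuous because $\rho$ is bounded. On $D_{r_N}$, the function $\partial(\varphi_N-U)+C_N$ is holomorphic. Choose a primitive $H_N$ so that
\[
  \psi_N\coloneqq\varphi_N-2\re H_N
\]
satisfies $\psi_N(0)=U(0)$. Then $\partial(\psi_N-U)=-C_N$, so the functions $\psi_N-U$ are uniformly Lipschitz. Along a subsequence, $\psi_N$ converges locally uniformly to a continuous function $\varphi$. Put $w\coloneqq\rho e^{-\varphi}$. It suffices to prove that $K_w(z)=e^{\varphi(z)}$ for every $z$.

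For the lower bound, take a polynomial $p_N$ of degree less than $N$ with $\norm{p_N}_{w_N}=1$ and $|p_N(z)|^2=K_N(z)$. The function $f_N\coloneqq p_Ne^{-H_N}$ satisfies
\[
  \int_{D_{r_N}}|f_N|^2\rho e^{-\psi_N}=1
  \qquad\text{and}\qquad
  |f_N(z)|^2=e^{\psi_N(z)}.
\]
By Montel's theorem and Fatou's lemma, a subsequence converges to some $f\in A^2(w)$ with $\norm f_w\le1$ and $|f(z)|^2=e^{\varphi(z)}$. Thus $K_w(z)\ge e^{\varphi(z)}$.

For the upper bound, let $f\in A^2(w)$ and $T>|z|+1$, and put
\[
  \delta_T^2\coloneqq\int_{\C\setminus D_T}|f|^2w.
\]
Take $\chi\in C_c^\infty(D_{T+1})$ with $0\le\chi\le1$, $\chi=1$ on $D_T$, and $|\nabla\chi|\le2$. Consider
\[
  \Psi_N(\zeta)\coloneqq(\varphi_N*\eta)(\zeta)+2\log\bigl(1+|\zeta|^2/r_N^2\bigr).
\]
This function is smooth with $\Delta\Psi_N>0$. By Lemma~\ref{lem:adapted}(ii), $|\varphi_N*\eta-\varphi_N|\le M$ on $\C$, and $\Delta\Psi_N\ge a/2$ on $D_{T+1}$ for large $N$. Hence \eqref{eq:hormander} gives, for large $N$, a solution of $\db v=fe^{H_N}\db\chi$ with
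\begin{equation}\label{eq:correction}
  \int\frac{|v(\zeta)|^2}{K_N(\zeta)\,(1+|\zeta|^2/r_N^2)^2}\,d\mu(\zeta)\le M\delta_T^2,
\end{equation}
where $M$ depends only on $a$ and $b$.

The function $p\coloneqq\chi fe^{H_N}-v$ is entire. Since $K_N(\zeta)=O(|\zeta|^{2N-2})$, the estimate \eqref{eq:correction} forces $p$ to be a polynomial of degree less than $N$. It also gives
\[
  \norm p_{w_N}\le\left(\int|\chi f|^2\rho e^{-\psi_N}\right)^{1/2}+M\delta_T.
\]
On $D(z,1)$, the function $ve^{-H_N}$ is holomorphic and the functions $\psi_N$ are uniformly bounded. The submean inequality and \eqref{eq:correction} therefore give $|v(z)|K_N(z)^{-1/2}\le M_z\delta_T$, with $M_z$ independent of $N$ and $T$. Combining these bounds with $|p(z)|\le K_N(z)^{1/2}\norm p_{w_N}$, we obtain
\[
  |f(z)|e^{-\psi_N(z)/2}\le\left(\int|\chi f|^2\rho e^{-\psi_N}\right)^{1/2}+(M+M_z)\delta_T.
\]
Let $N\to\infty$ and then $T\to\infty$. This yields $|f(z)|^2\le e^{\varphi(z)}\norm f_w^2$, so $K_w(z)\le e^{\varphi(z)}$. Therefore $\rho_w=\rho$.
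\end{proof}

\end{document}
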